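# Algebraic models for classifying spaces of fibrations beyond the simply connected case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund and Zeman modelled $B\mathrm{aut}(X)$, for $X$ a simply connected finite complex, by a nilpotent rational homotopy type with an algebraic action of an arithmetic group. We remove the hypothesis of simple connectivity. Our theorem covers every finite complex with homotopy finite universal cover and virtually polycyclic fundamental group. It also has a version for relative self-equivalences of bundles. Up to a finite kernel, it answers a question of Baues and Grunewald. We also settle Berglund and Zeman's question about other nilpotent covers: equivariant commutative models always exist, but equivariant Lie models need not.

## 1. Introduction

Write $\mathrm{aut}(X)$ for the monoid of self-equivalences of $X$, and $\mathcal E(X)=\pi_0\mathrm{aut}(X)$. Algebraic groups are linear and defined over $\mathbb Q$. The identity component of $G$ is $G^0$ and its unipotent radical is $G_u$. An action is *algebraic* if it is a union of finite-dimensional algebraic representations. A homomorphism $\Delta\to G(\mathbb Q)$ is *arithmetic* if its kernel is finite and its image is an arithmetic subgroup.

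The realization of a commutative dg algebra (cdga) is $\langle\mathcal C\rangle=\mathrm{Hom}(\mathcal C,\Omega_\bullet)$. As in [BZ], a *rational equivalence* is a rational homology isomorphism which, on each homotopy group, has torsion kernel and hits a positive power of every element.

### Previous results

Let $X$ be a simply connected finite complex, or a simply connected Postnikov stage of finite type. Berglund and Zeman [BZ, Theorems 1.2, 3.40, 4.14] construct a normal cover $B\mathrm{aut}_u(X)$ whose deck group $\Gamma$ is arithmetic in a reductive group $R$. They model this cover equivariantly by a nilpotent dg Lie algebra, and by a minimal Sullivan algebra, with algebraic $R$-action. They deduce a ring isomorphism
$$H^*(B\mathrm{aut}(X);\mathbb Q)\cong H^*\big(\Gamma;H^*(B\mathrm{aut}_u(X);\mathbb Q)\big).$$
They ask whether equivariant Lie models exist for the covers attached to all subgroups acting nilpotently on rational homology [BZ, Remark 3.33].

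Berglund and Stoll [BS] prove a counterpart for self-equivalences of a bundle relative to subcomplexes $A'\subseteq A\subseteq X$. All three complexes must be non-empty and simply connected. The bundle must be rationally trivial over $A'$, and the classifying space of its structure group must have free rational cohomology. Félix, Fuentes and Murillo [FFM] model nilpotent covers without their deck actions.

For non-simply connected $X$, the arithmeticity results I know concern only the group $\mathcal E(X)$. Up to finite index and finite kernel, it is arithmetic for nilpotent finite complexes [Su, Go] and for finite complexes with finite fundamental group [Tr, BKK]. Baues and Grunewald [BG] prove that it is arithmetic when $X$ is aspherical with virtually polycyclic fundamental group. They ask for an extension allowing higher homotopy groups [BG, §1.4].

### New results

Call a connected CW complex $X$ **admissible** if the following hold.

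* The group $\pi_iX$ is finitely generated for all $i\ge2$.
* Either $X$ is finite-dimensional, or it has finitely many non-zero homotopy groups.
* The group $\pi=\pi_1X$ is either **(P)** virtually polycyclic, or **(R)** of type $F_\infty$ with finite centre and finite $\mathrm{Out}(\pi)$.

Examples include all finite complexes with finite fundamental group, all finite nilpotent complexes, and all closed manifolds of non-negative Ricci curvature (by the Cheeger–Gromoll theorem). Bundles with simply connected closed fibre over closed infra-solvmanifolds, or over closed hyperbolic manifolds of dimension at least 3, are also admissible.

**Theorem A.** *Let $X$ be admissible and $Y=B\mathrm{aut}(X)$.*

1. *There are an algebraic group $G$ and an arithmetic homomorphism $\rho:\pi_1Y\to G(\mathbb Q)$. The actions of $\pi_1Y$ on $H^*(X;\mathbb Q)$ and on $\pi_iY\otimes\mathbb Q$, $i\ge2$, extend to algebraic actions of $G$.*
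2. *Put $R=G/G_u$, and let $Y_u$ be the cover attached to $\rho^{-1}(G_u)$. Its deck group $\Gamma$ is an arithmetic subgroup of $R$. There are a minimal Sullivan algebra $\mathcal M$ of finite type with algebraic $R$-action and a $\Gamma$-equivariant rational equivalence $Y_u\to\langle\mathcal M\rangle$.*
3. *There is an isomorphism of graded algebras $H^*(Y;\mathbb Q)\cong H^*(\Gamma;H^*(\mathcal M))$.*

Part (1) answers the question of Baues and Grunewald up to a finite kernel. Neither the condition on higher homotopy groups nor the condition on $\pi$ can simply be dropped. The group $\mathcal E(S^1\vee S^2\vee S^3)$ is not finitely generated [FK]. For $n\geq4$, the group $\mathcal E(\bigvee^nS^1)=\mathrm{Out}(F_n)$ is virtually torsion-free and not linear [FP].

The next two theorems are new even for simply connected $X$.

**Theorem B.** *In Theorem A, let $K\le\pi_1Y$ be any subgroup such that the Zariski closure $U$ of $\rho(K)$ is unipotent. Let $Y_K$ be the associated cover and $\Gamma_K=N(K)/K$ its deck group. Put $E=N_G(U)/U$.*

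*Then $\Gamma_K\to E(\mathbb Q)$ is arithmetic. There are a cdga $\mathcal C$ with algebraic $E$-action and a $\Gamma_K$-equivariant rational equivalence $Y_K\to\langle\mathcal C\rangle$ inducing $H^*(\mathcal C)\cong H^*(Y_K;\mathbb Q)$.*

*The graded algebra $\mathcal C$ is free with finitely many generators in each degree, and $\mathcal C^0$ is the coordinate ring of $E_u$. If $E$ is reductive, then $\mathcal C$ is a minimal Sullivan algebra.*

**Theorem C.** *There is a simply connected closed manifold $X$ for which no zig-zag of $\mathcal E(X)$-equivariant rational homology equivalences connects the universal cover of $B\mathrm{aut}(X)$ to the nerve of a dg Lie algebra with $\mathcal E(X)$-action.*

Finally, we remove the restrictions listed above from the existence statement of [BS].

**Theorem D.** *Let $X$ be a connected finite complex with a nilpotent finite cover. Let $A'\subseteq A\subseteq X$ be arbitrary subcomplexes, possibly empty or disconnected. Let $\xi:X\to Z$ be a map to a simply connected space with finitely generated homotopy groups. Then Theorems A and B hold with $Y$ the component of $\xi$ in $\mathrm{map}_{A'}(X,Z)_{h\,\mathrm{aut}_A(X)}$.*

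When $\xi$ classifies a bundle, this $Y$ is the classifying space of its relative self-equivalences.

**Form of the models.** Theorem A(2) generalizes the Sullivan form of the Berglund–Zeman theorem. Equivalently [Be], it gives a nilpotent $L_\infty$-algebra of finite-dimensional algebraic representations. Proposition 6.2 gives a strict dg Lie algebra, which in general is only pro-nilpotent. I do not obtain a formula in terms of derivations, as [BZ] and [BS] do under their hypotheses.

**Method.** We carry out Sullivan's Postnikov induction [Su] on the whole universal fibration, with values in Toën's schematic homotopy types [To]. Section 4 adapts ideas of [BG], in particular their device of making a central subgroup unipotent. The reductive case of Proposition 6.1 is a form of results in [KPT] and [Pr].

## 2. Arithmetic structures

We use the following standard facts [Ser; Bo, Theorem 6; Se, Chapter 6].

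* **(A1)** If $\Delta\to G(\mathbb Q)$ is arithmetic, then $\Delta$ is finitely generated, and the preimage of any closed subgroup $G'$ maps arithmetically to $G'$. Arithmeticity can be tested on subgroups of finite index.
* **(A2)** A morphism of algebraic groups whose image has finite index carries arithmetic subgroups to arithmetic subgroups.
* **(A3)** Suppose $G^0$ is unipotent. A subgroup of $G(\mathbb Q)$ is arithmetic if and only if it is finitely generated and its Zariski closure contains $G^0$. It then has Hirsch length $\dim G$ and contains a positive power of every element of $G(\mathbb Q)$.

Also, surjections map unipotent radicals onto unipotent radicals, and $\dim G_u$ is additive in extensions. We write $h(\cdot)$ for Hirsch length.

**Lemma 2.1.** *Consider a map from an exact sequence of groups $1\to\Delta'\to\Delta\to\Delta''\to1$ to an exact sequence of algebraic groups $1\to G'\to G\to G''\to1$. If $(G')^0$ is unipotent and the outer maps are arithmetic, then so is the middle map.*

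*Proof.* Filter $G'$ by $(G')^0$ and its derived series. By (A1), (A2) and induction, we may assume that $G'$ is finite or a vector group.

The middle map has finite kernel. Its image $\Sigma$ is finitely generated and meets $G'$ in an arithmetic subgroup. By (A2) there are finite-index subgroups $\Sigma_1\le\Sigma$ and $\Sigma_2\le G(\mathbb Z)$ with the same image in $G''$.

If $G'$ is finite, put $L=G'(\mathbb Q)$. Otherwise put $L=\frac1m(\Sigma_2\cap G')$, with $m$ so divisible that $L\Sigma_2$ contains a finite generating set of $\Sigma_1$. Both $\Sigma_i$ normalize this lattice, since the action on $G'$ factors through $G''$. In either case $L\Sigma_1=L\Sigma_2$, and this group contains both $\Sigma_i$ with finite index. ∎

A *stack* will be an object of the Postnikov completion [SAG, §A.7.2] of the ∞-topos of étale sheaves of spaces on affine $\mathbb Q$-schemes of finite type. The completion does not change truncated objects. It ensures that if the homotopy sheaves of a tower stabilize, then the limit has the stable homotopy sheaves.

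Spaces are regarded as constant stacks, so a map $Y\to\mathcal Y$ is a map of spaces $Y\to\mathcal Y(\mathbb Q)$. The letter $k$ denotes a finitely generated $\mathbb Q$-algebra, and $\mathcal Y_k=\mathcal Y\times\operatorname{Spec}k$.

We identify a finite-dimensional vector space $W$ with the vector group $k\mapsto W\otimes k$. This sheaf has no higher cohomology on affine schemes. Its automorphism sheaf is $GL(W)$, because the characteristic is zero.

Algebraic groups form a full subcategory of sheaves of groups. It is closed under kernels, under images and quotients (quotient maps are smooth), and under extensions (affine morphisms descend). A commutative extension of vector groups is a vector group.

**Definition 2.2.** A pointed connected stack $\mathcal Y$ is an *algebraic type* if $\pi_1\mathcal Y$ is an algebraic group and $\pi_i\mathcal Y$ is a vector group for $i\geq2$. An *arithmetic structure* on a pointed connected space $Y$ is a pointed map to an algebraic type $\mathcal Y$ such that $\pi_iY\to(\pi_i\mathcal Y)(\mathbb Q)$ is arithmetic for all $i\ge1$.

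**Lemma 2.3.** *Consider a map from a pointed fibre sequence of spaces $F\to Y\to B$ to a pointed fibre sequence of stacks $\mathcal F\to\mathcal Y\to\mathcal B$. Suppose that:*

* *$B\to\mathcal B$ and $F\to\mathcal F$ are arithmetic structures on base-point components;*
* *$(\pi_1\mathcal F)^0$ is unipotent;*
* *$\pi_0\mathcal F$ is an affine scheme of finite type, and $\pi_0F\to(\pi_0\mathcal F)(\mathbb Q)$ has finite fibres.*

*Then $Y\to\mathcal Y$ is an arithmetic structure on base-point components.*

*Proof.* For $i\geq1$ there is an exact sequence of sheaves
$$1\to\operatorname{coker}(\pi_{i+1}\mathcal B\to\pi_i\mathcal F)\to\pi_i\mathcal Y\to\mathcal S_i\to1 .$$
Here $\mathcal S_i=\ker(\pi_i\mathcal B\to\pi_{i-1}\mathcal F)$ for $i\geq2$, and $\mathcal S_1$ is the stabilizer of the base point of $\pi_0\mathcal F$. Each $\mathcal S_i$ is closed in $\pi_i\mathcal B$. Hence $\pi_i\mathcal Y$ is an algebraic group, and a vector group for $i\geq2$. The analogous sequence of discrete groups, with last term $S_i$, maps to this one.

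The map on cokernels has arithmetic image by (A2). Let $I$ be the image of $\pi_{i+1}\mathcal B$ in $\pi_i\mathcal F$. Both the preimage of $I$ in $\pi_iF$ and its subgroup $\operatorname{im}(\pi_{i+1}B)$ map arithmetically to $I$. So the map on cokernels has finite kernel.

The preimage of $\mathcal S_i$ in $\pi_iB$ maps arithmetically to $\mathcal S_i$. It acts on the fibre of $\pi_{i-1}F\to(\pi_{i-1}\mathcal F)(\mathbb Q)$ over the base point. This fibre is finite, and the stabilizer of the base point is $S_i$. Hence $S_i\to\mathcal S_i$ is arithmetic. Now apply Lemma 2.1. ∎

**Lemma 2.4.** *Let $Y_n\to\mathcal Y_n$ be a tower of arithmetic structures. Suppose that each tower $(\pi_iY_n)_n$ stabilizes and that each $\pi_1\mathcal Y_{n+1}\to\pi_1\mathcal Y_n$ has unipotent kernel. Then $\lim Y_n\to\lim\mathcal Y_n$ is an arithmetic structure.*

*Proof.* For $i\geq2$ the sheaves $\pi_i\mathcal Y_n=\pi_iY_n\otimes\mathbb Q$ stabilize. For large $n$, the kernel of $\pi_1\mathcal Y_{n+1}\to\pi_1\mathcal Y_n$ has finite preimage in $\pi_1Y_{n+1}\cong\pi_1Y_n$. It is therefore trivial, by (A1) and (A3). From then on the groups $\pi_1\mathcal Y_n$ form a descending chain of closed subgroups, which stabilizes. ∎

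## 3. Comparing cohomology

A *representation* of a sheaf of groups is a homomorphism to some $GL(W)$, with $W$ finite-dimensional. Call a map $Y\to\mathcal Y$ of pointed connected objects *good* if the following holds for all representations $W$ of $\pi_1\mathcal Y$, all $i$ and all $k$. The space $H^i(Y;W)$ is finite-dimensional, and both maps
$$H^i(\mathcal Y_k;W)\longrightarrow H^i(Y;W\otimes k)\longleftarrow H^i(Y;W)\otimes k$$
are isomorphisms.

**Lemma 3.1.**

(a) *Consider a map of fibre sequences as in Lemma 2.3, with all six terms connected. If $F\to\mathcal F$ is good, then for each representation $W$ of $\pi_1\mathcal Y$ the monodromy on $H^t(F;W)$ extends to a representation of $\pi_1\mathcal B$. If $B\to\mathcal B$ is also good, then so is $Y\to\mathcal Y$.*

(b) *If $A$ is abelian and $V=A\otimes\mathbb Q$ is finite-dimensional, then $K(A,n)\to K(V,n)$ is good for $n\geq1$.*

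(c) *Let $\pi$ be virtually polycyclic, and let $\pi\to H(\mathbb Q)$ have Zariski dense image. Then $\dim H_u\le h(\pi)$. If equality holds, then $B\pi\to BH$ is good.*

Part (b) is in [To], and (c) is essentially a theorem of Kasuya [Ka]. We include the proofs.

*Proof.* (a) Let $p:\mathcal Y\to\mathcal B$ be the projection. Direct images commute with base change, so the fibre of $R^tp_*W$ is the vector group $H^t(F;W)$. Thus $R^tp_*W$ is a representation of $\pi_1\mathcal B$ extending the monodromy. For the last assertion, compare the Leray and Serre spectral sequences.

(b) Representations of vector groups are iterated extensions of trivial ones, so take $W=\mathbb Q$. The stack $K(V,n)$ is the realization of a simplicial vector group $V_\bullet$. Its cohomology over $k$ is therefore that of the cosimplicial algebra $\mathrm{Sym}(V_\bullet^\vee)\otimes k$. By the Eilenberg–Zilber theorem and exactness of coinvariants for symmetric groups, this is the free graded commutative $k$-algebra on $V^\vee$ in degree $n$. The same is true of $H^*(K(A,n);k)$. The comparison map is multiplicative and is the identity on generators.

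(c) Let $\pi'$ be normal in $\pi$, with closure $H'$ in $H$. The assertions for $\pi'\to H'$ and $\pi/\pi'\to H/H'$ imply the assertion for $\pi$, by (a) and additivity of both sides of the inequality. So we may assume that $\pi$ is finite or $\mathbb Z$. The cohomology of $BH_k$ is the algebraic group cohomology of $H$, tensored with $k$. The finite case is then clear.

If $\pi=\mathbb Z$, then $H=S\times H_u$, with $S$ of multiplicative type and $\dim H_u\le1$. Suppose $H_u=\mathbb G_a$. It suffices to treat simple $W$, on which $H_u$ acts trivially. If $W$ is non-trivial, then $W^{\mathbb Z}=W^S=0$, and both cohomologies vanish. If $W=\mathbb Q$, the claim follows from (b) for $\mathbb Z\to\mathbb G_a$. ∎

## 4. The fundamental group and its modules

Let $\pi$ be of type (P) or (R). Let $A$ be a finitely generated graded abelian group with $\pi$-action, and put $V=A\otimes\mathbb Q$. All automorphisms of $A$ and $V$ are understood to preserve the grading. Put
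$$D=\{(\phi,f)\in\mathrm{Aut}(\pi)\times\mathrm{Aut}(A): f(ga)=\phi(g)f(a)\}.$$
Conjugation and the action on $A$ define a crossed module $c:\pi\to D$.

**Proposition 4.1.** *There is a map from $c$ to a crossed module of sheaves of groups $\partial:H\to\mathbf J$ with the following properties.*

1. *The action of $D$ on $V$ extends to $\mathbf J$, and $B\pi\to BH$ is good.*
2. *The sheaf $\ker\partial$ is a vector group, and $\ker c\to\ker\partial$ is arithmetic.*
3. *The sheaf $\operatorname{coker}\partial$ is an algebraic group, and $\operatorname{coker}c\to\operatorname{coker}\partial$ is arithmetic.*

We first deal with the torsion subgroup $A_t$.

**(T)** *If a group $\Delta$ acts compatibly on $\pi$ and $A/A_t$, then the action of a finite-index subgroup lifts to $D$.*

To see this, let $e=|A_t|$. Then $A$ is the fibre product of $A/A_t$ and $A/eA$ over $A/(A_t+eA)$. A finite-index subgroup of $\Delta$ acts trivially on the last group and fixes the homomorphism $\pi\to\mathrm{Aut}(A/eA)$, since there are only finitely many such homomorphisms. Let this subgroup act by the identity on $A/eA$.

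### Proof in case (R)

Let $\Phi$ be the image of $D$ in $\mathrm{Aut}(\pi)$. Let $\mathbf J$ be the disjoint union, over $\phi\in\Phi$, of the varieties of $\phi$-semilinear automorphisms of $V$. It is an extension of the constant sheaf $\Phi$ by the algebraic group $GL_\pi(V)$.

The kernel of $\pi\to\mathbf J(\mathbb Q)$ is central, hence finite. Let $H$ be the constant sheaf on the image and $\partial$ the inclusion. Property (1) holds because this kernel is finite and $\pi$ is of type $F_\infty$. Property (2) holds because $\ker c$ is finite.

The cokernel of $\partial$ is an extension of the finite group $\Phi/\mathrm{Inn}(\pi)$ by $GL_\pi(V)/Z(\pi)$, so it is algebraic. The image of $\mathrm{Aut}_\pi(A)$ has finite index in $\operatorname{coker}c$, and $\mathrm{Aut}_\pi(A)\to GL_\pi(V)$ is arithmetic by (T). This gives (3). ∎

### Proof in case (P)

Let $\bar\pi$ be the quotient of $\pi$ by its maximal finite normal subgroup. We use its *algebraic hull* $H_0$ [Ba, Appendix A], which has these properties:

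* $\bar\pi\le H_0(\mathbb Q)$ is Zariski dense;
* the unipotent radical $U_0$ has dimension $h(\pi)$ and contains its own centralizer;
* every automorphism of $\bar\pi$ extends uniquely to $H_0$.

The automorphisms of $H_0$ form an algebraic group $\mathrm{Aut}(H_0)$ acting algebraically [BG]. Concretely, a Levi decomposition embeds $H_0$ in $U_0\rtimes\mathrm{Aut}(U_0)$. By conjugacy of Levi subgroups, $\mathrm{Aut}(H_0)$ is the normalizer of $H_0$ there modulo its centralizer.

The map $D\to\mathrm{Aut}(H_0)\times GL(V)$ has finite kernel, since $\pi$ and $A$ are finitely generated. Let $\mathbf A$ be the closure of its image and $\mathbf C\lhd\mathbf A$ the closure of $c(\pi)$. Put $\mathbf R=\mathbf A/\mathbf A_u$. The image $\mathbf T$ of $\mathbf C^0$ in $\mathbf R$ is connected, solvable and normal. It is thus a central torus of $\mathbf R^0$.

The group $\mathbf A$ itself will not serve as $\mathbf J$. For example, the hull of a lattice in Sol has a one-dimensional centre, although the lattice is centreless. Step 3 corrects this.

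**Step 1: a large subgroup of $D$.** Choose a torsion-free characteristic subgroup $N$ of finite index in $\ker(\pi\to\mathbf R)$. It is $D$-invariant and embeds in $H_0$. Its closure $\mathbf N$ in $H_0$ is unipotent, because its image in $\mathrm{Aut}(H_0)$ and the centre of $H_0$ are both unipotent. So $\mathbf N$ is the Malcev completion of $N$.

Put $Q=\pi/N$ and $D_1=\ker(D\to\mathrm{Aut}\,Q)$. We claim that $D_1c(\pi)$ has finite index in $D$.

The map $Q\to\mathbf R$ has finite kernel. So $Q$ has a torsion-free characteristic subgroup $Q_0$ of finite index that embeds in $\mathbf T$. Since $\mathbf T$ is central in $\mathbf R^0$, a finite-index subgroup of $D$ acts trivially on both $Q_0$ and $Q/Q_0$. Such automorphisms of $Q$, modulo conjugation by $Q_0$, form the finite group $H^1(Q/Q_0;Q_0)$. This proves the claim.

**Step 2: $D_1$ maps arithmetically to its closure $\mathbf D_1\lhd\mathbf A$.** Let $g_1,\dots,g_m$ generate $\pi$. By density, every $\alpha\in\mathbf D_1$ preserves $\mathbf N$ and satisfies $n_g(\alpha):=\bar g^{-1}\alpha(\bar g)\in\mathbf N$ for all $g\in\pi$. We obtain a homomorphism
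$$\mathbf D_1\to(\mathbf N^m\rtimes\mathrm{Aut}\,\mathbf N)\times GL(V),\qquad\alpha\mapsto\big((n_{g_i}(\alpha))_i,\ \alpha|_{\mathbf N},\ \alpha|_V\big).$$
It is injective because $\bar\pi$ is dense in $H_0$, so it is a closed embedding.

The group $\mathrm{Aut}\,N$ is arithmetic in $\mathrm{Aut}\,\mathbf N$ [Se, Chapter 6]. By Lemma 2.1, $(N^m\rtimes\mathrm{Aut}\,N)\times GL(A/A_t)$ is arithmetic in the target. Its preimage $\Delta$ is arithmetic in $\mathbf D_1$ and contains the image of $D_1$.

Conversely, let $\alpha\in\Delta$. The identity $n_{gg'}=\bar g'^{-1}n_g\bar g'\,n_{g'}$ shows that $n_g\in N$ for all $g$. It also shows that $g\mapsto gn_g$ is an endomorphism of $\pi$. This endomorphism is bijective on $N$ and is the identity on $Q$, so it is an automorphism. Since $\pi$ embeds in $\bar\pi\times Q$, these automorphisms define an action of $\Delta$. By density it is compatible with the action on $A/A_t$. By (T), a finite-index subgroup of $\Delta$ comes from $D_1$. This completes Step 2.

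It follows that $D$ is finitely generated. Let $D_3\lhd D$ be the preimage of $\mathbf C$. The group $D_1\cap D_3$ maps arithmetically to the virtually solvable group $\mathbf D_1\cap\mathbf C$. It is therefore virtually polycyclic, by Malcev's theorem on solvable subgroups of $GL_n(\mathbb Z)$ [Se, Chapter 2]. Since $(D_1\cap D_3)c(\pi)$ has finite index in $D_3$, the group $D_3$ is virtually polycyclic.

**Step 3: an auxiliary representation.** Let $\mathbf R_1$ be the image of $\mathbf D_1^0$ in $\mathbf R$. By Step 1, $\mathbf A^0=\mathbf D_1^0\mathbf C^0$, and so $\mathbf R^0=\mathbf R_1\mathbf T$.

There is a connected subgroup $\mathbf R'\le\mathbf R_1$, normal in $\mathbf R$, such that $\mathbf R'\mathbf T=\mathbf R^0$ and $\mathbf R'\cap\mathbf T$ is finite. To obtain it, multiply the derived group of $\mathbf R_1$ by a complement, up to isogeny, of $(\mathbf T\cap\mathbf R_1)^0$ in the connected centre of $\mathbf R_1$. Maschke's theorem, applied to cocharacters, provides a complement invariant under the Galois group and under $\mathbf R/\mathbf R^0$.

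The image $L$ of $D$ in $\mathbf R/\mathbf R'$ is finitely generated and virtually abelian. Embed $L$ in an algebraic group $\mathbf W$ with $\mathbf W^0$ a vector group. For instance, induce a faithful unipotent representation from a free abelian normal subgroup of finite index, and take the Zariski closure. Let $\lambda:D\to\mathbf W(\mathbb Q)$ be the resulting map. Since $\mathbf R'\cap\mathbf T$ is finite, $\lambda c$ factors through a map $Q\to\mathbf W$ with finite kernel.

Put $D_2=D_1\cap\ker\lambda$. It maps arithmetically to the preimage $\mathbf D_2$ of $\mathbf R'$ in $\mathbf D_1$. The group $\mathbf D_2\mathbf C$ contains $\mathbf A_u=(\mathbf D_1)_u\mathbf C_u$, and its image in $\mathbf R$ contains $\mathbf R'\mathbf T$. Thus it has finite index in $\mathbf A$. By (A2), both $D_2$ and $D_1$ have arithmetic image in $\mathbf A/\mathbf C$. Together with Step 1, this gives
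$$[D:D_2D_3]<\infty.\tag{4.1}$$

**Step 4: the crossed module and its kernel.** Define
$$H=\text{closure of }\pi\text{ in }H_0\times GL(V)\times\mathbf W,\qquad\mathbf J=\text{closure of }D\text{ in }\mathbf A\times\mathbf W.$$
The map $H_0\to\mathrm{Aut}(H_0)$ and the identity maps of $GL(V)$ and $\mathbf W$ are crossed modules. By density, their product restricts to a crossed module $\partial:H\to\mathbf J$ receiving $c$.

Since $H$ surjects onto $H_0$, Lemma 3.1(c) shows that $\dim H_u=h(\pi)$ and that $B\pi\to BH$ is good. This proves (1).

The closure $\mathbf N'$ of $N$ in $H$ is normal and unipotent, has dimension $h(N)$, and maps trivially to $\mathbf W$. The image of $H_u$ in $\mathbf W$ is the identity component of the closure of $\lambda c(\pi)$. By (A3) it has dimension $h(Q)$. Comparing dimensions gives
$$\ker(H_u\to\mathbf W)=\mathbf N'.\tag{4.2}$$

Now $\ker\partial\subseteq Z(H_0)\times1\times1$. So it is a vector group, and it lies in $\mathbf N'$ by (4.2). By (A3), each of its rational points has a positive power $n\in N$. Then $c(n)$ lies in the finite kernel of $D\to\mathbf J$, so a positive power of $n$ lies in $\ker c$. Moreover $\ker c$ is finitely generated and $\pi\to H$ has finite kernel. This proves (2).

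**Step 5: the cokernel.** Put $\mathbf G=\mathbf J/\partial H$. Note that $\partial H$ is the closure of $c(\pi)$ in $\mathbf J$, and that it maps onto $\mathbf C$.

Suppose that $d\in D$ maps into $\partial H$. Then $d\in D_3$. By (A3), $\lambda(d^a)=\lambda c(g)$ for some $a\geq1$ and $g\in\pi$. Put $d'=c(g)^{-1}d^a$. Its image in $\mathbf R$ lies both in $\mathbf R'$ and in the image of $\mathbf C$, so it has finite order. Hence a power of $d'$ maps into $\partial H\cap(\mathbf A_u\times1)$.

This last group is normal and unipotent in $\partial H$. It therefore lies in $\partial(H_u)$, and by (4.2) in $\partial\mathbf N'$. By (A3), a further power of $d'$ lies in $c(N)$ modulo the finite kernel of $D\to\mathbf J$. Thus $d$ has finite order modulo $c(\pi)$. The kernel of $\operatorname{coker}c\to\mathbf G$ is therefore a torsion subgroup of the virtually polycyclic group $D_3/c(\pi)$, and so it is finite.

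For $i=2,3$, let $\Delta_i$ be the image of $D_i$ in $\mathbf G$, with closure $\mathbf G_i\lhd\mathbf G$.

* Since $\lambda(D_2)=1$, the closures of $D_2$ in $\mathbf J$ and in $\mathbf A$ are isomorphic. So $\Delta_2$ is arithmetic in $\mathbf G_2$, by (A1) and (A2).
* The group $\mathbf G_3$ lies in $\ker(\mathbf G\to\mathbf A/\mathbf C)$, which is a quotient of $\mathbf J\cap(1\times\mathbf W)$. So $\mathbf G_3^0$ is a vector group, and $\Delta_3$ is arithmetic in $\mathbf G_3$ by (A3).

By Lemma 2.1, $\Delta_3\rtimes\Delta_2$ is arithmetic in $\mathbf G_3\rtimes\mathbf G_2$. By (4.1), the multiplication map to $\mathbf G$ has image of finite index. So $\Delta_3\Delta_2$ is arithmetic in $\mathbf G$. It has finite index in the image of $D$, which proves (3). ∎

## 5. The Postnikov induction

**Theorem 5.1.** *Let $X$ be admissible. The universal fibration $X\to T\to B\mathrm{aut}(X)$ maps to a fibre sequence of pointed connected stacks $\mathcal X\to\mathcal T\to\mathcal B$, in such a way that $B\mathrm{aut}(X)\to\mathcal B$ is an arithmetic structure and $X\to\mathcal X$ is good.*

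Put $A_i=\pi_iX$ and $V_i=A_i\otimes\mathbb Q$, and let $P_nX$ be the Postnikov sections. Choose $r\geq2$ such that $X\simeq P_rX$ or $r>\dim X$. In the first case the induction below stops at $n=r$.

For $1\le n\le r$, let $B_n$ be the classifying space for automorphisms of $P_nX$ together with its local systems $A_{n+1},\dots,A_r$. For $n\geq r$, put $B_n=B\mathrm{aut}(P_nX)$. Let $p:T_n\to B_n$ be the universal fibration, with fibre $P_nX$.

For a local system $L$ on $T_n$, write $p_*K(L,m)\to B_n$ for the space of fibrewise sections of the twisted Eilenberg–Mac Lane object. A lift of $S\to B_n$ to $p_*K(L,m)$ is, by definition, a section of $K(L,m)$ over $T_n\times_{B_n}S$. We use the same notation for stacks.

**Lemma 5.2.** *The local system $A_{n+1}$ extends to $T_n$, and the fibrewise $k$-invariant of $T_{n+1}\to T_n\times_{B_n}B_{n+1}$ identifies $B_{n+1}$ with a component of $p_*K(A_{n+1},n+2)$.*

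*Proof.* We have $B\mathrm{aut}\,K(L,n+1)=K(L,n+2)_{h\mathrm{Aut}(L)}$. Hence the space of connected $(n+1)$-types is the space of triples consisting of a connected $n$-type, a local system $L$ on it, and a section of $K(L,n+2)$. This proves the lemma for $n<r$.

Let $n\geq r>\dim X$. The map
$$\mathrm{map}(X,X)\to\mathrm{map}(X,P_nX)\simeq\mathrm{map}(P_nX,P_nX)\tag{5.1}$$
is $(n+1-\dim X)$-connected, and so is its pointed version. Thus $\pi_1T_{n+1}$ and $\pi_1T_n$ both equal the group of pointed homotopy classes of self-equivalences of $X$. Its action on $A_{n+1}$ gives the extension.

Let $B_n'$ classify automorphisms of the pair $(P_nX,A_{n+1})$, with universal fibration $p'$. By the first paragraph, $B_{n+1}$ is a component of $p'_*K(A_{n+1},n+2)$. Our extension defines a section $s$ of $B_n'\to B_n$, and $B_{n+1}\to B_n'$ factors through $s$.

The fibres of $B'_n\to B_n$ are 1-types, so $s$ has discrete homotopy fibres. Its base change $p_*K\to p'_*K$ is therefore a covering. The fibrewise $k$-invariant is a section of this covering over the component $B_{n+1}$. It is thus an equivalence onto a component. ∎

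*Proof of Theorem 5.1.* Apply Proposition 4.1 to $A=A_2\oplus\dots\oplus A_r$. We construct a tower of fibre sequences $\mathcal X_n\to\mathcal T_n\to\mathcal B_n$, receiving the tower $P_nX\to T_n\to B_n$, with these properties:

1. $B_n\to\mathcal B_n$ is an arithmetic structure.
2. $\mathcal X_n$ is connected and $n$-truncated, and $P_nX\to\mathcal X_n$ induces $\pi\to H$ on $\pi_1$ and $A_i\to V_i$ on $\pi_i$ for $2\le i\le n$.
3. For $n\ge2$, the map $\pi_1\mathcal B_n\to\pi_1\mathcal B_{n-1}$ has unipotent kernel.

By (2) and Lemma 3.1, the map $P_nX\to\mathcal X_n$ is good, and so is the induced map of universal covers.

*The start.* A crossed module $H\to\mathbf J$ defines a group stack $[\mathbf J/H]$ and a natural fibre sequence $BH\to B\mathbf J\to B[\mathbf J/H]$. The base has $\pi_1$ the cokernel, $\pi_2$ the kernel, and no other homotopy. For $c:\pi\to D$ this sequence is $P_1X\to T_1\to B_1$. Let $\mathcal X_1\to\mathcal T_1\to\mathcal B_1$ be the sequence for $\partial$. Proposition 4.1 gives (1) and (2).

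*The coefficients.* Given stage $n$, we claim that the action of $\pi_1T_n$ on $V_{n+1}$ extends to a representation of $\pi_1\mathcal T_n$. For $n<r$, pull back from $\mathcal T_1=B\mathbf J$. For $n\geq r>\dim X$, the relative Hurewicz theorem gives an isomorphism
$$V_{n+1}\cong H_{n+2}(\widetilde{P_nX};\mathbb Q),$$
natural for pointed self-equivalences of $X$. The fibres of $T_n\to T_1\times_{B_1}B_n$ and $\mathcal T_n\to\mathcal T_1\times_{\mathcal B_1}\mathcal B_n$ are the universal covers of $P_nX$ and $\mathcal X_n$. The claim follows by applying Lemma 3.1(a) to these fibrations and dualizing.

*The inductive step.* For a space $S\to B_n$, consider the restriction map from sections of $K(V_{n+1},n+2)$ over $\mathcal T_n\times_{\mathcal B_n}S$ to sections over $T_n\times_{B_n}S$. It is an equivalence when $S$ is a point, by goodness. Both sides take colimits in $S$ to limits, so it is an equivalence for every $S$.

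Take $S=B_{n+1}$. The rationalized fibrewise $k$-invariant then extends over $\mathcal T_n\times_{\mathcal B_n}B_{n+1}$. It defines a map
$$B_{n+1}\to p_*K(V_{n+1},n+2)$$
over $\mathcal B_n$, where $p$ now denotes $\mathcal T_n\to\mathcal B_n$. Let $\mathcal B_{n+1}$ be the component of the target containing the image.

Let $\mathcal T_{n+1}\to\mathcal T_n\times_{\mathcal B_n}\mathcal B_{n+1}$ be the $K(V_{n+1},n+1)$-fibration classified by the tautological section. That section restricts to the rationalized $k$-invariant. So we obtain a map $T_{n+1}\to\mathcal T_{n+1}$ satisfying (2).

Before passing to components, the map between the fibres over $B_n$ and $\mathcal B_n$ induces, on $\pi_i$ for each $i\geq0$, the map
$$H^{n+2-i}(P_nX;A_{n+1})\to H^{n+2-i}(P_nX;V_{n+1}).$$
The target sheaf is this vector group by goodness. Since $\pi$ is of type $F_\infty$ and the $A_j$ are finitely generated, the source is finitely generated and the map is rationalization. Lemmas 5.2 and 2.3 now give (1). The kernel in (3) is a quotient of $H^{n+1}(P_nX;V_{n+1})$, so it is unipotent.

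*The end.* If $X\simeq P_rX$, take stage $r$. Otherwise (5.1) shows that $B\mathrm{aut}(X)=\lim B_n$, with stabilizing homotopy groups. Take limits and apply Lemma 2.4. The map $X\to\mathcal X$ is good because cohomology in each degree depends only on a finite Postnikov section. ∎

## 6. From arithmetic structures to equivariant models

For a cdga $\mathcal C$, let $\mathsf S\mathcal C$ be the simplicial presheaf $k\mapsto\mathrm{Hom}(\mathcal C,\Omega_\bullet\otimes k)$. Its value on $\mathbb Q$ is $\langle\mathcal C\rangle$. An algebraic action on $\mathcal C$ induces an action on $\mathsf S\mathcal C$.

Suppose $\mathcal M'=\mathcal M\otimes\Lambda W^\vee$, with $W^\vee$ in degree $n\geq1$ and $dW^\vee\subseteq\mathcal M$. Then $\mathsf S\mathcal M'\to\mathsf S\mathcal M$ is pulled back from the Kan fibration
$$d:W\otimes\Omega^n_\bullet\otimes k\to W\otimes Z^{n+1}\Omega_\bullet\otimes k.\tag{6.1}$$
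This fibration has contractible total space and base $K(W\otimes k,n+1)$.

Consequently, for a minimal Sullivan algebra $\mathcal M$ of finite type, $\mathsf S\mathcal M$ is already a stack. By Lemma 3.1(a) and (b), the map $\langle\mathcal M\rangle\to\mathsf S\mathcal M$ is good. Since $H^*(\mathcal M)\cong H^*(\langle\mathcal M\rangle;\mathbb Q)$ [BoG], the tautological map
$$H^*(\mathcal M)\otimes k\to H^*((\mathsf S\mathcal M)_k;\mathbb G_a)\tag{6.2}$$
is an isomorphism.

**Proposition 6.1.** *Let $\mathcal Y$ be an algebraic type, and let $\pi_1\mathcal Y\to E$ be a surjection with unipotent kernel $U$. There is a cdga $\mathcal C$ with algebraic $E$-action, of the form described in Theorem B, such that $\mathcal Y\simeq[\mathsf S\mathcal C/E]$ over $BE$. Moreover, $\mathsf S\mathcal C$ is a stack, $\langle\mathcal C\rangle$ is nilpotent with homotopy groups $U(\mathbb Q)$ and $(\pi_i\mathcal Y)(\mathbb Q)$ for $i\ge2$, and $H^*(\mathcal C)\cong H^*(\langle\mathcal C\rangle;\mathbb Q)$.*

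*Proof.* Choose a Levi decomposition $E=E_u\rtimes R$. Let $\Omega_E$ be the algebraic de Rham complex of the $E$-variety $E/R\cong E_u$. Let $\mathcal M_0$ be its subalgebra of $E_u$-invariant forms. This is the Chevalley–Eilenberg algebra of $\mathrm{Lie}\,E_u$, and $E$ acts on it through $R$.

The simplicial group $\mathsf S\Omega_E(k)=E_u(\Omega^0_\bullet\otimes k)$ is contractible. Its map to $\mathsf S\mathcal M_0(k)$ is $g\mapsto g^{-1}dg$. By the polynomial Poincaré lemma and induction on a central series, this map is the quotient by the free action of $E_u(k)$. Hence
$$BE\simeq[\mathsf S\Omega_E/E]\simeq[\mathsf S\mathcal M_0/R].$$

The unipotent radical of $\pi_1\mathcal Y$ acts nilpotently on $U$ and on every higher homotopy sheaf. We can therefore refine the Postnikov tower of $\mathcal Y\to BE$ to a tower
$$\cdots\to\mathcal Y_{j+1}\to\mathcal Y_j\to\cdots\to\mathcal Y_0=BE$$
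with fibres $K(W_j,n_j)$, where each $W_j$ is a representation of $R$. The $n_j\geq1$ are non-decreasing and take each value finitely often. Each stage is classified by a class $\kappa_j\in H^{n_j+1}(\mathcal Y_j;W_j)$ [HTT, §7.2.2].

Suppose that $\mathcal Y_j\simeq[\mathsf S\mathcal M_j/R]$. Since $R$ is reductive, (6.2) and the Leray spectral sequence show that restriction to the fibre is an isomorphism
$$H^{n_j+1}(\mathcal Y_j;W_j)\cong\big(H^{n_j+1}(\mathcal M_j)\otimes W_j\big)^R.$$
By semisimplicity, $\kappa_j$ is represented by an equivariant map $W_j^\vee\to Z^{n_j+1}(\mathcal M_j)$. Use it as the differential on $\mathcal M_{j+1}=\mathcal M_j\otimes\Lambda W_j^\vee$. By (6.1), the fibration $[\mathsf S\mathcal M_{j+1}/R]\to\mathcal Y_j$ has class $\kappa_j$. So it is equivalent to $\mathcal Y_{j+1}\to\mathcal Y_j$.

The union $\mathcal M$ of the $\mathcal M_j$ has finite type, and it is minimal for degree reasons. Passing to the limit gives $\mathcal Y\simeq[\mathsf S\mathcal M/R]$. Now put
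$$\mathcal C=\Omega_E\otimes_{\mathcal M_0}\mathcal M.$$
Let $E$ act diagonally, through $R$ on the second factor. Then $\mathsf S\mathcal C\to\mathsf S\mathcal M$ is the quotient by a free $E_u$-action. Hence $[\mathsf S\mathcal C/E]\simeq[\mathsf S\mathcal M/R]\simeq\mathcal Y$ over $BE$.

Finally, $\mathcal C=\Omega_E\otimes\Lambda P$ is a relative Sullivan algebra, with $P=\bigoplus_jW_j^\vee$. Evaluation at $1\in E_u$ gives a quasi-isomorphism from $\mathcal C$ to a minimal Sullivan algebra $\Lambda P$. The map $\mathsf S\Lambda P\to\mathsf S\mathcal C$ is a sectionwise equivalence, since it is the inclusion of the fibre of a fibration with contractible base. The remaining assertions hold for $\Lambda P$, by (6.1) and [BoG], and hence for $\mathcal C$. ∎

### Proofs of Theorems A and B

Let $Y\to\mathcal Y$ be the arithmetic structure of Theorem 5.1, and put $G=\pi_1\mathcal Y$. The group $G$ acts on the vector groups $\pi_i\mathcal Y$. By Lemma 3.1(a), it also acts on $H^*(X;\mathbb Q)$. This proves A(1). The rest of the argument applies to any arithmetic structure.

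*Theorem B.* The group $\rho^{-1}(U)$ is finitely generated and finite-by-nilpotent. Thus $K$ is finitely generated, and it has finite index in $\rho^{-1}(U)$ by (A3).

As in [BZ, Theorem 3.22], the group $\rho^{-1}(N_G(U))$ permutes the finitely many subgroups of $\rho^{-1}(U)$ of that index. So it contains $N(K)$ with finite index. Therefore
$$Y_{N(K)}\to\mathcal Y'=\mathcal Y\times_{BG}BN_G(U)$$
is an arithmetic structure. The map $\Gamma_K\to E(\mathbb Q)$ has finite kernel, and it has arithmetic image by (A2).

Apply Proposition 6.1 to $\mathcal Y'\to BE$. The displayed map covers $B\Gamma_K\to BE$. On fibres it gives a map of $\Gamma_K$-objects $Y_K\to\mathsf S\mathcal C$, that is, a map of $\Gamma_K$-spaces $Y_K\to\langle\mathcal C\rangle$. It can be taken strictly equivariant, since $Y_K$ is a free $\Gamma_K$-complex. On homotopy groups it induces $K\to U(\mathbb Q)$ and $\pi_iY\to\pi_iY\otimes\mathbb Q$. These are rational isomorphisms by (A3).

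The space $Y_K$ is virtually nilpotent. Indeed, $K$ is virtually nilpotent, and it acts unipotently on each $\pi_iY$ modulo its finite torsion subgroup. A rational isomorphism on homotopy groups from a virtually nilpotent space to a nilpotent space is a rational homology isomorphism [BZ, Lemma 2.3]. This proves Theorem B.

*Theorem A(2).* Take $K=\rho^{-1}(G_u)$. Then $U=G_u$ by (A1) and (A3). So $E=R$, and $\Gamma_K$ embeds in $R(\mathbb Q)$.

*Theorem A(3).* We argue as in [BZ, Theorem 3.41]. The adjoint map $\mathcal M\to\Omega^*(Y_u)$ is a $\Gamma$-equivariant quasi-isomorphism. Hence $H^*(Y;\mathbb Q)$ is the hypercohomology ring $\mathbb H^*(\Gamma;\mathcal M)$.

By semisimplicity there is an $R$-equivariant choice of cocycle representatives $s:H^*(\mathcal M)\to\mathcal M$. There is also an $R$-equivariant map $t$ with
$$s(a)s(b)-s(ab)=d\,t(a\otimes b).$$
Thus $s$ is an equivariant quasi-isomorphism that is multiplicative up to equivariant chain homotopy. It induces a ring isomorphism $H^*(\Gamma;H^*(\mathcal M))\to\mathbb H^*(\Gamma;\mathcal M)$. ∎

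*Remark.* For simply connected $X$, use case (R), so that $\mathbf J=GL(V)$. On $\mathbb Q$-points, §5 is then the Postnikov classification of fibrations with fibre $X_{\mathbb Q}$. Thus $G(\mathbb Q)=\mathcal E(X_{\mathbb Q})$. Since $G\to GL(V)$ has unipotent kernel, $Y_u$ is the cover of [BZ], and the subgroups in Theorem B are those of [BZ, Remark 3.33].

### Strict Lie models

**Proposition 6.2.** *In Theorem A, $\langle\mathcal M\rangle$ is equivariantly equivalent to the limit of the nerves of a tower of finite-dimensional nilpotent dg Lie algebras with algebraic $R$-action. If $\mathcal M$ is finitely generated, a single such Lie algebra suffices.*

*Proof.* Let $L$ be the Harrison bar construction on $\mathcal M$. It is a conilpotent dg Lie coalgebra in cohomological degrees $\geq0$, with algebraic $R$-action. The counit $\mathrm{Cobar}(L)\to\mathcal M$ is an equivariant quasi-isomorphism of Sullivan algebras [LV, §11.3].

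The coalgebra $L$ is an increasing union of finite-dimensional $R$-stable dg subcoalgebras $L'$. The dual of each $L'$ is a nilpotent dg Lie algebra with nerve $\langle\mathrm{Cobar}(L')\rangle$. This proves the first assertion.

A map of Sullivan algebras is a quasi-isomorphism exactly when its linear part is one [FHT, §14]. So if $\mathcal M$ is finitely generated, then $H^*(L)$ is finite-dimensional, and it suffices to find an $L'$ whose inclusion is a quasi-isomorphism.

Start with an $L'$ that surjects on cohomology. Let $j\geq1$ be the largest degree in which injectivity fails. Choose a finite-dimensional $R$-stable subspace $S\subseteq L^{j-1}$ with $dS=L'\cap dL^{j-1}$. The graded subcoalgebra $C$ generated by $S$ is finite-dimensional, $R$-stable, and lies in degrees $<j$. Replacing $L'$ by $L'+C+dC$ gives injectivity in all degrees $\geq j$. Conclude by descending induction. ∎

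## 7. Proof of Theorem D

It suffices to construct an arithmetic structure on $Y$ lying over that of $B=B\mathrm{aut}(X)$.

The space $X$ is admissible of type (P), and we use that case of §4. The group $H_0^0$ is nilpotent. Its maximal torus therefore centralizes $U_0$, and so it is trivial. A finite-index subgroup of $\pi$ acts unipotently on $V$, and $\mathbf W^0$ is unipotent. Hence $H^0$ is unipotent. By (A3), $X\to\mathcal X$ is itself an arithmetic structure. It follows that, for every $j\geq0$, the map $\Omega^jX\to\Omega^j\mathcal X$ satisfies the conditions on fibres in Lemma 2.3.

For a subcomplex $A$, consider the map
$$B\times_{\mathrm{map}(A,B)}\mathrm{map}(A,T)\longrightarrow\mathcal B\times_{\mathrm{map}(A,\mathcal B)}\mathrm{map}(A,\mathcal T),$$
with both sides pointed by the inclusion $A\subseteq X$. The base component of the source is $Y_1=B\mathrm{aut}_A(X)$. Call that of the target $\mathcal Y_1$. Attaching a $j$-cell to $A$ gives fibre sequences on both sides, with fibres $\Omega^jX$ and $\Omega^j\mathcal X$. Starting from $A=\varnothing$, Lemma 2.3 shows that $Y_1\to\mathcal Y_1$ is an arithmetic structure.

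Let $\mathcal Z$ be $\mathsf S$ of the minimal model of $Z$, with its rationalization map $Z\to\mathcal Z$. Let $Z_n$ and $\mathcal Z_n$ be the Postnikov sections. Let $Y_n$ be the base component of the space over $Y_1$ of fibrewise maps $X\to Z_n$ extending $\xi|_{A'}$. Define $\mathcal Y_n$ over $\mathcal Y_1$ in the same way, using fibrewise maps $\mathcal X\to\mathcal Z_n$ under $A'$.

By goodness and induction on $n$, restriction $\mathrm{map}(\mathcal X,\mathcal Z_n)\to\mathrm{map}(X,\mathcal Z_n)$ is an equivalence of stacks. Inverting it fibrewise gives a map of towers $Y_n\to\mathcal Y_n$. Before passing to components, the map on successive fibres induces on $\pi_i$ the rationalization
$$H^{n-i}(X,A';\pi_nZ)\to H^{n-i}(X,A';\pi_nZ\otimes\mathbb Q).$$
The source is finitely generated, and it vanishes for $n-i>\dim X$. Lemmas 2.3 and 2.4 now give an arithmetic structure on $Y=\lim Y_n$. ∎

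## 8. Proof of Theorem C

The example builds on [GHT, Example 6.7], which is discussed in [BZ, §5.4]. Let $F$ be the pullback of the unit tangent bundle of $S^6$ along a degree-one map $S^3\times S^3\to S^6$. Put
$$X=F\times S^3\times S^3\times S^5\times S^9.$$
Its minimal model is $\Lambda=\Lambda(x,y,z,p,u,v,w)$. The generators $x,y,z,p$ have degree 3, the generators $u,v$ have degree 5, and $w$ has degree 9. The only non-zero differential of a generator is $du=yz$.

Grade $\mathrm{Der}\,\Lambda$ homologically. We have $\Lambda^2=\Lambda^4=\Lambda^7=0$. Hence the derivations of degree 1 are the $q\,\partial_w$ with
$$q\in\Lambda^8=\mathrm{span}(u,v)\cdot\mathrm{span}(x,y,z,p),$$
and the differential from degree 2 to degree 1 is zero. The boundary of $q\,\partial_w$ is $(dq)\,\partial_w$. So the boundaries of degree 0 have basis $a=yzp\,\partial_w$ and $b=yzx\,\partial_w$.

Consider the degree-zero cycles
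$$\theta_1=y\,\partial_x,\qquad\theta_2=xzp\,\partial_w,\qquad\theta_3=v\,\partial_u.$$
In $\mathfrak g_0=\mathrm{span}(\theta_1,\theta_2,\theta_3,a,b)$, the only non-zero bracket of basis elements is $[\theta_1,\theta_2]=a$. This Lie algebra acts nilpotently on $\Lambda$. Its image in $H_0(\mathrm{Der}\,\Lambda)$ is therefore the Lie algebra of a subgroup $U\cong\mathbb G_a^3$ of $\mathcal E(X_{\mathbb Q})$.

Let $K$ be the preimage of $U$ in $\mathcal E(X)$. By the Sullivan–Wilkerson theorem [Su, Wi], $K$ is an extension of $\mathbb Z^3$ by a finite group. So $H^*(K;\mathbb Q)$ is an exterior algebra on three classes of degree 1.

Let $\mathfrak g$ consist of $\mathfrak g_0$ and all derivations of positive degree. By [BZ, Propositions 3.10 and 4.12], $\mathfrak g$ is a Lie model for the cover $B\mathrm{aut}_K(X)$. The second proposition applies because $X_{\mathbb Q}\simeq(P_9X)_{\mathbb Q}$. Thus $H^*(B\mathrm{aut}_K(X);\mathbb Q)\cong H^*_{CE}(\mathfrak g)$ as rings.

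Use the monomial basis of $\mathfrak g$. Let $t_i$ and $\alpha$ be the cochains of degree 1 dual to $\theta_i$ and $a$. Let $\eta$ and $\zeta$ be the cochains of degree 2 dual to $up\,\partial_w$ and $vp\,\partial_w$.

For $\theta\in\mathfrak g_0$ we have $[\theta,q\,\partial_w]=\theta(q)\,\partial_w$. So $vp\,\partial_w$ occurs in only one bracket of basis elements, namely $[\theta_3,up\,\partial_w]$. Consequently
$$dt_i=0,\qquad d\alpha=\pm\eta\pm t_1t_2,\qquad d\zeta=\pm t_3\eta.$$
It follows that $t_1t_2t_3=\pm d(\alpha t_3)\pm d\zeta$ is exact. The $t_i$ span the first cohomology, so all triple products of degree-one classes vanish. Therefore the map
$$\mathbb Q\cong H^3(K;\mathbb Q)\to H^3(B\mathrm{aut}_K(X);\mathbb Q)\tag{8.1}$$
is zero.

The space $B\mathrm{aut}_K(X)$ is the homotopy orbit space of $K$ acting on the universal cover of $B\mathrm{aut}(X)$. The nerve of a dg Lie algebra with $K$-action has a fixed point, the Maurer–Cartan element $0$. The projection from its homotopy orbit space to $BK$ therefore has a section. Equivariant rational homology equivalences induce rational cohomology isomorphisms on homotopy orbit spaces over $BK$. So a zig-zag as in Theorem C would make (8.1) injective, which is a contradiction. ∎

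The same argument excludes $L_\infty$-models, and cdga models with an invariant augmentation. In particular, one cannot require $\mathcal C^0=\mathbb Q$ in Theorem B.

## References

* [Ba] O. Baues, *Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups*, Topology 43 (2004); arXiv:math/0401259.
* [BG] O. Baues, F. Grunewald, *Automorphism groups of polycyclic-by-finite groups and arithmetic groups*, Publ. Math. IHÉS 104 (2006); arXiv:math/0511624.
* [Be] A. Berglund, *Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras*, Homology Homotopy Appl. 17 (2015).
* [BS] A. Berglund, R. Stoll, *Equivariant algebraic models for relative self-equivalences and block diffeomorphisms*, arXiv:2501.01865.
* [BZ] A. Berglund, T. Zeman, *Algebraic models for classifying spaces of fibrations*, arXiv:2203.02462.
* [Bo] A. Borel, *Density and maximality of arithmetic subgroups*, J. Reine Angew. Math. 224 (1966).
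* [BoG] A. K. Bousfield, V. K. A. M. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. AMS 179 (1976).
* [BKK] M. Bustamante, M. Krannich, A. Kupers, *Finiteness properties of automorphism spaces of manifolds with finite fundamental group*, arXiv:2103.13468.
* [FFM] Y. Félix, M. Fuentes, A. Murillo, *Lie models of homotopy automorphism monoids and classifying fibrations*, arXiv:2103.06543.
* [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
* [FP] E. Formanek, C. Procesi, *The automorphism group of a free group is not linear*, J. Algebra 149 (1992).
* [FK] D. Frank, D. W. Kahn, *Finite complexes with infinitely-generated groups of self-equivalences*, Topology 16 (1977).
* [Go] S. Goldman, *The torsion of automorphisms of nilpotent spaces*, arXiv:2601.14988.
* [GHT] A. Gómez-Tato, S. Halperin, D. Tanré, *Rational homotopy theory for non-simply connected spaces*, Trans. AMS 352 (2000).
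* [Ka] H. Kasuya, *Central theorems for cohomologies of certain solvable groups*, Trans. AMS 369 (2017).
* [KPT] L. Katzarkov, T. Pantev, B. Toën, *Algebraic and topological aspects of the schematization functor*, Compos. Math. 145 (2009).
* [LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
* [SAG] J. Lurie, *Spectral Algebraic Geometry*, manuscript, 2018.
* [Pr] J. P. Pridham, *Pro-algebraic homotopy types*, arXiv:math/0606107.
* [Se] D. Segal, *Polycyclic Groups*, Cambridge, 1983.
* [Ser] J.-P. Serre, *Arithmetic groups*, in Homological Group Theory, LMS Lecture Notes 36, 1979.
* [Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977).
* [To] B. Toën, *Champs affines*, Selecta Math. 12 (2006).
* [Tr] G. Triantafillou, *Diffeomorphisms of manifolds with finite fundamental group*, arXiv:math/9407221.
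* [Wi] C. Wilkerson, *Applications of minimal simplicial groups*, Topology 15 (1976).
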